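\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[A short proof of uniqueness for fractional parabolic equations]
{A short proof of uniqueness in the space-time fractional parabolic Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai, Lin and R\"uland proved that the bounded potential in
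$(\p_t-\Delta)^s+Q$, $0<s<1$, is determined by partial exterior
Dirichlet-to-Neumann data. We give a short, self-contained proof. The data
determine the interior Green operator, because convolution with the kernel of
$(\p_t-\Delta)^s$ is injective from the interior to the exterior. This
injectivity follows from the uniqueness of one Laplace transform. We use no
unique continuation theorem for a differential equation, no adjoint problem and
no Alessandrini identity. The proof also removes the eigenvalue condition, and
it allows arbitrarily short time intervals for the sources and the observations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the recovery of a potential in a parabolic equation that
is nonlocal in both space and time. Fix $0<s<1$, $T>0$ and a bounded open set
$\Omega\subset\R^n$, $n\ge1$, with no condition on its boundary. Write
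\begin{gather*}
\LL=\p_t-\Delta,\qquad \Omega_e=\R^n\setminus\overline\Omega,\qquad
D=[-T,T]\times\overline\Omega,\\
\Omega_T=(-T,T)\times\Omega,\qquad (\Omega_e)_T=(-T,T)\times\Omega_e.
\end{gather*}
For $Q\in L^\infty(\Omega_T)$ and $f\in C_c^\infty((\Omega_e)_T)$, let $u_f$
solve
\begin{equation}\label{eq:problem}
\begin{cases}
(\LL^s+Q)u=0 &\text{in }\Omega_T,\\
u=f &\text{in }(\Omega_e)_T,\\
u=0 &\text{for }t\le -T.
\end{cases}
\end{equation}
The Dirichlet-to-Neumann (DN) map is $\Lambda_Qf=\LL^su_f|_{(\Omega_e)_T}$.
Lai, Lin and R\"uland \cite[Theorem 1.1]{LLR} showed that partial knowledge of
$\Lambda_Q$ determines $Q$. Our purpose is to give a short proof of their
theorem. It rests on two features of the operator.

\begin{itemize}
\item \textbf{Causality.} The operator $\LL^s$ sees only the past, and
conjugation by $e^{\lambda t}$ turns it into $(\LL+\lambda)^s$. As for the heat
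equation, this makes \eqref{eq:problem} well posed for every bounded $Q$.

\item \textbf{An explicit kernel.} Away from the support of $u$ one has
$\LL^su=-K*u$, where $K(\tau,z)=0$ for $\tau\le0$ and
\begin{equation}\label{eq:K}
K(\tau,z)=\frac{s}{\Gamma(1-s)}\,\frac{p_\tau(z)}{\tau^{1+s}},\qquad
p_\tau(z)=\frac{e^{-|z|^2/4\tau}}{(4\pi\tau)^{n/2}},\qquad \tau>0.
\end{equation}
At a fixed time, $K*u$ is the restriction to a paraboloid of a Laplace
transform in $n+1$ variables. Applying powers of $\LL$ gives all derivatives of
this transform in a direction transverse to the paraboloid.
\end{itemize}

\subsection{Literature in nonlocal inverse problems}

The fractional Calder\'on problem was introduced by Ghosh, Salo and Uhlmann
\cite{GSU}. Their proof passes from unique continuation to Runge approximation,
and then to an Alessandrini identity. The proof in \cite{LLR} follows this
scheme for $\LL^s$ and its adjoint. There, unique continuation comes from the
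parabolic Caffarelli--Silvestre extension, a regularity bootstrap and a Carleman
estimate. Banerjee and Senapati \cite{BS} extended this approach to variable
coefficients. They also point out that, for constant coefficients, the
analyticity theorem of \cite{BG} can replace the Carleman estimate.

A shorter route to unique continuation is the moment method of Ghosh and Uhlmann
\cite{GU} and of Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU}. One
differentiates the equation and integrates by parts in the variable $\tau$ of
the heat semigroup, which yields vanishing moments in $1/\tau$. The heat flow
then vanishes on the observation set, and unique continuation for the heat
equation finishes the argument. Parabolic versions were developed by Lin, Lin
and Uhlmann \cite{LLU} and by Lai, Lin and Yan \cite{LLY}. The latter paper
recovers the potential for sums of fractional powers of $\p_t-\Delta_g$, and it
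is the closest earlier work that we know.

The idea of generating powers of $1/\tau$ by differentiation is taken from this
moment method. Here the derivatives fall on the kernel, and the spatial variable
enters the same Laplace transform as $1/\tau$. Thus there is no smoothing of the
solution, no integration by parts, and no second continuation step for the heat
equation. The price is that the argument is tied to the Gaussian \eqref{eq:K},
so it does not cover variable coefficients. Direct arguments with the kernel of
$(-\Delta)^s$ go back to Riesz \cite{Riesz}; see also \cite[Remark 4.2]{GSU} and
the recent proof of Berger and Schilling \cite{BeS}. In place of the Kelvin
inversion of Riesz we use the change of variables of the classical Appell
transformation.

For the inverse problem itself, we apply unique continuation to the difference
of two solutions, in the spirit of \cite{GRSU}. We represent solutions by the
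Green operator and the kernel, as Harrach and Lin \cite{HL} do in the elliptic
case.

\subsection{Main results}

\begin{theorem}[Global uniqueness]\label{thm:main}
Let $Q_1,Q_2\in L^\infty(\Omega_T)$, let $\U_1,\U_2\subset\Omega_e$ be nonempty
open sets, and let $0<\eps\le2T$. Put
\[
W_1=(-T,-T+\eps)\times\U_1,\qquad W_2=(T-\eps,T)\times\U_2.
\]
If $\Lambda_{Q_1}f=\Lambda_{Q_2}f$ in $W_2$ for every $f\in C_c^\infty(W_1)$,
then $Q_1=Q_2$ almost everywhere in $\Omega_T$.
\end{theorem}

The case $\eps=2T$ is \cite[Theorem 1.1]{LLR}, without the assumption made there
that zero is not a Dirichlet eigenvalue. Smaller values of $\eps$ need no extra
work. The theorem is a consequence of the following property of the kernel.

\begin{theorem}[Unique continuation]\label{thm:ucp}
Let $v\in L^2(\R^{n+1})$ vanish outside $D$. If $K*v=0$ in a neighbourhood of a
point $(t_0,x_0)\in\R\times\Omega_e$, then $v=0$ almost everywhere in
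$\{t<t_0\}$.
\end{theorem}

No result from the papers discussed above is used in the proofs. Besides the
theorems of Fubini and Plancherel, we need the Lax--Milgram lemma, the identity
theorem for holomorphic functions, and the injectivity of the Fourier transform
on finite measures.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and records two identities for $\LL^s$.
Section \ref{sec:forward} solves the forward problem and computes the DN map.
Theorem \ref{thm:ucp} is proved in Section \ref{sec:ucp}, and Theorem
\ref{thm:main} in Section \ref{sec:proof}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Function spaces}
We write $(\cdot,\cdot)$ for the inner product of $L^2(\R^{n+1})$, and we extend
functions on $D$ or $\Omega_T$ by zero. Let $\widehat u(\rho,\xi)$ be the
unitary Fourier transform of $u(t,x)$, and let $m(\rho,\xi)=i\rho+|\xi|^2$ be the
symbol of $\LL$. The space $\HH^s$ consists of the $u\in L^2(\R^{n+1})$ with
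\[
\|u\|_{\HH^s}^2=\int(1+|m|)^s|\widehat u|^2\,d\rho\,d\xi<\infty,
\]
and $V=\{v\in\HH^s:\supp v\subset D\}$ is a closed subspace of it.

Multiplication by $\chi(t)$, with $\chi\in C_c^\infty(\R)$, is bounded on
$\HH^s$. Indeed, it acts on $\widehat u$ as convolution in $\rho$ with a
Schwartz function, and
\[
1+|m(\rho,\xi)|\le(1+|\rho-\rho'|)\,(1+|m(\rho',\xi)|).
\]
In particular, multiplication by $e^{\lambda t}$ is an isomorphism of $V$ for
every $\lambda\in\R$.

\subsection{The fractional parabolic operator}
For $\lambda\ge0$ and $u,w\in\HH^s$ we set, with the principal branch of the
power,
\[
\langle(\LL+\lambda)^su,w\rangle
=\int(m+\lambda)^s\,\widehat u\,\overline{\widehat w}\,d\rho\,d\xi .
\]
The kernel $K$ in \eqref{eq:K} is smooth on $\R^{n+1}\setminus\{0\}$. Hence, for
compactly supported $u\in L^2$, the convolution $K*u$ is smooth outside
$\supp u$ and may be differentiated there under the integral sign. The next
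lemma comes from the standard semigroup formula for $\LL^s$; see \cite{ST}.

\begin{lemma}\label{lem:identities}
\textup{(i)} If $u,w\in\HH^s$ have disjoint compact supports, then
\[
\langle\LL^su,w\rangle=-(K*u,w).
\]
\textup{(ii)} If $v,w\in V$ and $\lambda\ge0$, then
\[
\langle\LL^s(e^{\lambda t}v),e^{-\lambda t}w\rangle
=\langle(\LL+\lambda)^sv,w\rangle.
\]
\end{lemma}

\begin{proof}
For $\re\zeta\ge0$ we have
\[
\zeta^s=\frac{s}{\Gamma(1-s)}\int_0^\infty(1-e^{-\tau\zeta})\,
\frac{d\tau}{\tau^{1+s}}.
\]
The integral of the absolute value is at most $C|\zeta|^s$, because
$|1-e^{-\tau\zeta}|\le\min\{2,\tau|\zeta|\}$. Also, $e^{-\tau m}$ is the symbol
of the operator $S_\tau u(t,x)=\int p_\tau(x-y)u(t-\tau,y)\,dy$. The theorems of
Fubini and Plancherel therefore give, for all $u,w\in\HH^s$,
\begin{equation}\label{eq:semigroup}
\langle(\LL+\lambda)^su,w\rangle=\frac{s}{\Gamma(1-s)}\int_0^\infty
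\big(u-e^{-\lambda\tau}S_\tau u,\,w\big)\,\frac{d\tau}{\tau^{1+s}}.
\end{equation}
For (i), take $\lambda=0$ and note that $(u,w)=0$. Fubini's theorem applies to
the remaining term, since $K$ is bounded on the compact set $\supp w-\supp u$.
For (ii), insert
$S_\tau(e^{\lambda t}v)=e^{\lambda t}e^{-\lambda\tau}S_\tau v$ in
\eqref{eq:semigroup}.
\end{proof}

\section{Analysis of the initial exterior value problem}\label{sec:forward}

\subsection{Well-posedness}
Let $B_Q(u,w)=\langle\LL^su,w\rangle+(Qu,w)$. We use the same notion of solution
as \cite[Definition 3.1]{LLR}.

\begin{definition}
A weak solution of \eqref{eq:problem} is a function $u\in f+V$ such that
$B_Q(u,w)=0$ for all $w\in V$.
\end{definition}

This convention sets $u=0$ for $t>T$. By causality, those values have no
influence on the equation or on the DN map.

\begin{proposition}[Green operator]\label{prop:green}
Let $Q\in L^\infty(\Omega_T)$. For each $h\in L^2(D)$ there is a unique
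$v=G_Qh\in V$ with
\begin{equation}\label{eq:green}
B_Q(v,w)=(h,w)\qquad\text{for all }w\in V.
\end{equation}
The operator $G_Q$ is bounded on $L^2(D)$.
\end{proposition}

\begin{proof}
Substitute $v=e^{\lambda t}\tilde v$ and $w=e^{-\lambda t}\tilde w$. By Lemma
\ref{lem:identities}(ii), \eqref{eq:green} is equivalent to
\begin{equation}\label{eq:weighted}
\langle(\LL+\lambda)^s\tilde v,\tilde w\rangle+(Q\tilde v,\tilde w)
=(e^{-\lambda t}h,\tilde w)\qquad\text{for all }\tilde w\in V.
\end{equation}
Put $c=\frac12\cos(\pi s/2)>0$. Since $\re m\ge0$,
\[
\re(m+\lambda)^s\ge2c\,|m+\lambda|^s\ge c\,(|m|^s+\lambda^s).
\]
If $c\lambda^s\ge c+\|Q\|_{L^\infty}$, the left side of \eqref{eq:weighted} is
thus a bounded form on $V$ whose real part at $\tilde w=\tilde v$ is at least
$c\|\tilde v\|_{\HH^s}^2$. The Lax--Milgram lemma gives the result.
\end{proof}

\subsection{The Dirichlet-to-Neumann map}
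Let $f\in C_c^\infty((\Omega_e)_T)$. By Lemma \ref{lem:identities}(i), we have
$B_Q(f,w)=-(K*f,w)$ for all $w\in V$. Hence \eqref{eq:problem} has exactly one
weak solution, namely $u_f=f+G_Q\big((K*f)|_D\big)$. We now apply Lemma
\ref{lem:identities}(i) to $u_f-f$ and a test function in
$C_c^\infty((\Omega_e)_T)$. This gives
\begin{equation}\label{eq:DN}
\Lambda_Qf=\LL^sf-K*G_Q\big((K*f)|_D\big)\qquad\text{in }(\Omega_e)_T.
\end{equation}

\section{Unique continuation property}\label{sec:ucp}

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
After a translation we may assume that $(t_0,x_0)=(0,0)$. Then $v$ is
integrable, and $r\le|y|\le R$ for all $(t,y)\in\supp v$, with constants
$R\ge r>0$. Define
\[
F(a,b)=\int_0^\infty\!\!\int_{\R^n}
e^{(a+b\cdot y)/\tau}\,K(\tau,y)\,v(-\tau,y)\,dy\,d\tau
\]
on the convex open set
\[
\mathcal T=\big\{(a,b)\in\C\times\C^n:\ |\re a|+R\,|\re b|<r^2/8\big\}.
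\]
For $(a,b)\in\mathcal T$, the integrand is at most
$C\tau^{-n/2-1-s}e^{-r^2/8\tau}|v(-\tau,y)|\le C'|v(-\tau,y)|$ in modulus. So
$F$ is holomorphic in $\mathcal T$ and may be differentiated under the integral
sign.

Since $p_\tau$ solves the heat equation, and by expanding $|x-y|^2$, we have
\begin{align*}
(\p_\tau-\Delta_z)^kK&=(-1)^k(s+1)\cdots(s+k)\,\tau^{-k}K,\\
K(\tau,x-y)&=e^{(-|x|^2/4+x\cdot y/2)/\tau}\,K(\tau,y).
\end{align*}
Together these give, for all $k\ge0$ and all $x\in\R^n$ near $0$,
\begin{equation}\label{eq:key}
\LL^k(K*v)(0,x)=(-1)^k(s+1)\cdots(s+k)\,
(\p_a^kF)\Big(-\frac{|x|^2}{4},\frac x2\Big).
\end{equation}
By hypothesis, the left side vanishes for all $k$ and all $x$ in a fixed ball
around $0$. For each such $x$, the holomorphic function $a\mapsto F(a,x/2)$ thus
has a zero of infinite order, so it vanishes identically. Hence $F$ is zero at
all real points near the origin, and therefore $F\equiv0$ in $\mathcal T$.

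Now take $(a,b)$ purely imaginary. Then $F$ is the Fourier transform of the
image of the finite measure $K(\tau,y)v(-\tau,y)\,dy\,d\tau$ under the map
\[
(\tau,y)\mapsto(1/\tau,\,y/\tau).
\]
This map is a diffeomorphism of $(0,\infty)\times\R^n$ onto itself, so the
measure is zero. Since $K>0$ for $\tau>0$, we conclude that $v(-\tau,y)=0$ for
almost every $(\tau,y)\in(0,\infty)\times\R^n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $W_1,W_2$ be as in Theorem \ref{thm:main}, and define
\begin{align*}
K_1&:C_c^\infty(W_1)\to L^2(D), & K_1f&=(K*f)|_D,\\
K_2&:L^2(D)\to C^\infty(W_2), & K_2v&=(K*v)|_{W_2}.
\end{align*}

\begin{lemma}\label{lem:dense}
The operator $K_2$ is injective, and $K_1$ has dense range.
\end{lemma}

\begin{proof}
For the first claim, apply Theorem \ref{thm:ucp} with $x_0\in\U_2$ and let
$t_0\uparrow T$.

For the second, let $g\in L^2(D)$ be orthogonal to the range of $K_1$. The
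function $g^*(t,x)=\overline{g(-t,x)}$ also lies in $L^2(D)$. As $K(\tau,z)$ is
even in $z$, Fubini's theorem gives
\[
0=(K*f,g)=\int f(t,x)\,(K*g^*)(-t,x)\,dt\,dx
\qquad\text{for all }f\in C_c^\infty(W_1).
\]
So $K*g^*=0$ in $(T-\eps,T)\times\U_1$. The first claim, with $\U_1$ in place of
$\U_2$, yields $g^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:DN}, the hypothesis says that
\[
K_2\,(G_{Q_1}-G_{Q_2})\,K_1=0.
\]
The Green operators are bounded on $L^2(D)$, so Lemma \ref{lem:dense} gives
$G_{Q_1}=G_{Q_2}$.

Let $\phi\in C_c^\infty(\Omega_T)$ and $h=(\LL^s\phi+Q_1\phi)|_D$, which lies in
$L^2(D)$ because $m^s\widehat\phi\in L^2$. Then $\phi=G_{Q_1}h=G_{Q_2}h$, and so
$B_{Q_1}(\phi,w)=(h,w)=B_{Q_2}(\phi,w)$ for all $w\in V$. Choosing
$w\in C_c^\infty(\Omega_T)$ equal to $1$ on $\supp\phi$, we obtain
\[
\int_{\Omega_T}(Q_1-Q_2)\,\phi\,dt\,dx=0.
\]
As $\phi$ was arbitrary, $Q_1=Q_2$ almost everywhere in $\Omega_T$.
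\end{proof}

\begin{remark}
Runge approximation was not needed, but it follows at once. We have
$u_f|_D=G_QK_1f$, and the range of the bounded operator $G_Q$ contains
$C_c^\infty(\Omega_T)$. By Lemma \ref{lem:dense}, the restrictions
$u_f|_{\Omega_T}$ with $f\in C_c^\infty(W_1)$ are therefore dense in
$L^2(\Omega_T)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG}
A.~Banerjee and N.~Garofalo.
On the space-like analyticity in the extension problem for nonlocal parabolic
equations.
\emph{Proc. Amer. Math. Soc.}, 151:1235--1246, 2023.

\bibitem{BS}
A.~Banerjee and S.~Senapati.
The Calder\'on problem for space-time fractional parabolic operators with
variable coefficients.
arXiv:2205.12509.

\bibitem{BeS}
D.~Berger and R.~L. Schilling.
On the unique continuation principle for a class of translation invariant
nonlocal operators.
arXiv:2604.02357.

\bibitem{FGKU}
A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk, and G.~Uhlmann.
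Fractional anisotropic Calder\'on problem on closed Riemannian manifolds.
arXiv:2112.03480.

\bibitem{GRSU}
T.~Ghosh, A.~R\"uland, M.~Salo, and G.~Uhlmann.
Uniqueness and reconstruction for the fractional Calder\'on problem with a single
measurement.
\emph{J. Funct. Anal.}, 279:108505, 2020.

\bibitem{GSU}
T.~Ghosh, M.~Salo, and G.~Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
\emph{Anal. PDE}, 13:455--475, 2020.

\bibitem{GU}
T.~Ghosh and G.~Uhlmann.
The Calder\'on problem for nonlocal operators.
arXiv:2110.09265.

\bibitem{HL}
B.~Harrach and Y.-H. Lin.
The Calder\'on problem for the fractional Schr\"odinger equation at a single
point.
arXiv:2610.36253.

\bibitem{LLR}
R.-Y. Lai, Y.-H. Lin, and A.~R\"uland.
The Calder\'on problem for a space-time fractional parabolic equation.
\emph{SIAM J. Math. Anal.}, 52:2655--2688, 2020.
Numbering refers to arXiv:1905.08719.

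\bibitem{LLY}
R.-Y. Lai, Y.-H. Lin, and L.~Yan.
Entanglement principle and fractional Calder\'on problem for nonlocal parabolic
operators.
arXiv:2510.18641.

\bibitem{LLU}
C.-L. Lin, Y.-H. Lin, and G.~Uhlmann.
The Calder\'on problem for nonlocal parabolic operators.
arXiv:2209.11157.

\bibitem{Riesz}
M.~Riesz.
Int\'egrales de Riemann--Liouville et potentiels.
\emph{Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem{ST}
P.~R. Stinga and J.~L. Torrea.
Regularity theory and extension problem for fractional nonlocal parabolic
equations and the master equation.
\emph{SIAM J. Math. Anal.}, 49:3893--3924, 2017.

\end{thebibliography}

\end{document}
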